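# Which mixed spectral data determine a Jacobi operator?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatinoğlu proved that a semi-infinite Jacobi operator with discrete spectrum is determined by one spectrum, part of a second spectrum, and the norming constants whose indices match the missing eigenvalues. We replace the matching assumption by a necessary and sufficient counting condition. The condition covers any number of spectra, none of which has to be complete, and finitely many known matrix entries. For operators with power-separated spectrum we give a second criterion, which is exact for each individual operator. In that class, arbitrarily sparse infinite data can suffice.

## 1. Introduction

A *Jacobi operator* $J$ is a self-adjoint realization in $\ell^2(\mathbb N)$ of a symmetric tridiagonal matrix with diagonal entries $a_n\in\mathbb R$ and off-diagonal entries $b_n>0$. In the limit circle case, the boundary condition at infinity is part of $J$. Changing the boundary condition at the origin gives the operators
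$$J_h=J-h\langle\,\cdot\,,e_1\rangle e_1,\qquad h\in\mathbb R .$$

Fix an infinite interval $M\subset\mathbb Z$. Let $\mathcal J$ be the class of Jacobi operators with discrete spectrum whose eigenvalues $\lambda_n$ are numbered increasingly by $n\in M$. Each $\lambda_n=\lambda_n(0)$ extends to a continuous branch $\lambda_n(h)$ of eigenvalues of $J_h$. The *norming constant* $\gamma_n(h)$ is the mass at $\lambda_n(h)$ of the spectral measure of $(J_h,e_1)$. We write $\gamma_n=\gamma_n(0)$.

### Known results

Normalize the first boundary parameter to be $0$, let $h\ne0$ be the second, and put $\nu_n=\lambda_n(h)$. For $A,B\subset M$ consider the data
$$\{\lambda_n\}_{n\in M},\qquad \{\gamma_n\}_{n\in A},\qquad \{\nu_n\}_{n\in M\setminus B}.\tag{1}$$

- Silva and Weder [SW, Theorem 3.3] proved that two complete spectra ($A=B=\emptyset$) determine $J$ and $h$.
- Hatinoğlu's main theorem [H1, Theorem 3.3] says that (1) and $h$ determine $J$ when $A=B$. The parameter $h$ can be traded for one further eigenvalue or norming constant [H1, Theorems 3.5, 3.6].
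- For non-matching infinite sets $A=\{k_n\}$ and $B=\{l_n\}$, enumerated increasingly, [H1, Theorem 4.2] gives uniqueness under five hypotheses on the spectra. Three are summability conditions. The other two are
$$\inf_n|\nu_{l_n}-\lambda_{k_n}|>0,\qquad \prod_n\frac{\nu_{l_n}}{\lambda_{k_n}}\ \text{ converges to a positive limit}.\tag{2}$$
(A two-sided product is understood to converge at each end.)

Related uniqueness theorems are known for Schrödinger operators [H2], canonical systems [H3] and Bessel operators [LX]. To my knowledge, [H1] is the best previous result on (1) for semi-infinite Jacobi operators, and no necessary and sufficient condition was known.

### New results

A *pattern* is a function $d:M\times\mathbb R\to\{0,1,2\}$ that vanishes for $|h|>L$, for some $L\ge1$, and satisfies
$$d_n:=\sum_h d(n,h)<\infty\qquad(n\in M).$$
The *$d$-data* of $J$ are the eigenvalues $\lambda_n(h)$ with $d(n,h)\ge1$ and the norming constants $\gamma_n(h)$ with $d(n,h)=2$. Thus $d_n$ numbers with index $n$ are given. For $r\ge0$, the *$(d,r)$-data* also include the first $r$ terms of the sequence $a_1,b_1,a_2,b_2,\dots$.

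Put
$$D(I)=\sum_{n\in I\cap M}(2-d_n),\qquad \delta_+=\limsup_{q\to\infty}D([1,q]),\qquad \delta_-=\limsup_{q\to\infty}D([-q,0]).$$
Define $\delta=\delta_++\delta_-$, with the convention $\infty-\infty=-\infty$.

**Theorem A.** *The $(d,r)$-data determine every operator in $\mathcal J$ if and only if*
$$\delta\le r+1.$$
*If $\delta\ge r+2$, there is a continuum of limit point operators in $\mathcal J$ with the same $(d,r)$-data.*

Let $g_n=\min\{1,\operatorname{dist}(\lambda_n,\sigma(J)\setminus\{\lambda_n\})\}$. Let $\mathcal J_{\rm sep}$ consist of those $J\in\mathcal J$ whose spectrum is *power separated*: $g_n\ge c(1+|\lambda_n|)^{-K}$ for some $c,K>0$. Define the surplus and the shortfall of a pattern by
$$S_+=\sum_n\max(d_n-2,0),\qquad S_-=\sum_n\max(2-d_n,0).$$

**Theorem B.**

1. *If $S_-\le S_++r+1$, and in particular if $S_+=\infty$, distinct operators in $\mathcal J_{\rm sep}$ have distinct $(d,r)$-data.*
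2. *Otherwise, every $J\in\mathcal J_{\rm sep}$ shares its $(d,r)$-data with a continuum of operators in $\mathcal J_{\rm sep}$.*

For the problem of [H1] we obtain the following. Cardinalities take values in $\{0,1,\dots,\infty\}$.

**Corollary C.**

1. *The data (1) and $h$ determine every $J\in\mathcal J$ if and only if $\delta\le1$, where $D(I)=|B\cap I|-|A\cap I|$. For $M=\mathbb N$ this means*
$$|B\cap[1,q]|\le|A\cap[1,q]|+1\quad\text{for all large }q.$$
2. *A given $J\in\mathcal J_{\rm sep}$ is determined within all of $\mathcal J$ by (1) and $h$ if and only if*
$$|B\setminus A|\le|A\setminus B|+1 .$$
3. *If $A=B\ne M$, the data (1) alone determine both $J\in\mathcal J$ and $h$.*
4. *If $J\in\mathcal J$ satisfies (2), then (1) and $h$ determine $J$.*

The main theorem of [H1] is the case $D\equiv0$ of part 1. By part 3, the further datum in [H1, Theorems 3.5, 3.6] is unnecessary when $A\neq M$. Part 4 removes three of the five hypotheses of [H1, Theorem 4.2].

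**Examples.** If $M=\mathbb Z$, the eigenvalues of positive index from two spectra, together with infinitely many of positive index from a third, determine $J$. No data of negative index are needed, because $\delta_+=-\infty$.

If $M=\mathbb N$, $A=\{2^j:j\ge1\}$ and $B=\mathbb N\setminus A$, then (1) and $h$ determine every power-separated operator, but not every operator. So separation cannot be dropped from Theorem B. We do not give an exact criterion for an individual operator outside $\mathcal J_{\rm sep}$.

**Method.** For finite matrices, uniqueness from mixed data is proved by counting zeros of a difference of Weyl functions; see [GS]. Abakumov, Baranov and Belov [ABB] showed that density of polynomials localizes the zeros of Cauchy transforms with power-separated support. We use their idea of reading the behaviour of the transform from its first nonzero moment. A weak type estimate lets us count zeros without any separation. The non-uniqueness statements come from two fixed point constructions.

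## 2. Preliminaries

Let $\mu=\sum\gamma_n\delta_{\lambda_n}$ be the spectral measure of $(J,e_1)$, and let $s_k=\int t^k\,d\mu$. We use three classical facts [Ak, Si].

- **(F1)** The map $J\mapsto\mu$ is a bijection from Jacobi operators onto the infinitely supported probability measures with finite moments for which polynomials are dense in $L^2(\mu)$. If $\int e^{|t|}d\mu<\infty$, polynomials are dense and the matrix is limit point.
- **(F2)** The moments $s_1,\dots,s_r$ and the first $r$ terms of $a_1,b_1,a_2,\dots$ determine each other.
- **(F3)** Distinct self-adjoint realizations of one Jacobi matrix have no common eigenvalue.

For any nonzero finite positive measure $\mu$ with closed discrete support $\{\lambda_n\}$, finite or infinite, put
$$m(z)=\int\frac{d\mu(t)}{t-z},\qquad u=-\frac1m .$$
The zeros $\lambda_n$ of $u$ and its poles are real, simple and alternating. The poles divide $\mathbb R$ into intervals $\Omega_n\ni\lambda_n$. On each of them $u'>0$, and $u(\Omega_n)=\mathbb R$.

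The Weyl function of $J_h$ is $m/(1-hm)=-1/(u+h)$. Hence
$$\lambda_n(h)\in\Omega_n,\qquad u(\lambda_n(h))=-h,\qquad \gamma_n(h)=1/u'(\lambda_n(h)).\tag{3}$$
We use (3) to define the $d$-data of any such measure. If two measures have the same $d$-data, then $u-\tilde u$ vanishes at $\lambda_n(h)$ to order at least $d(n,h)$ whenever $d(n,h)\geq 1$.

Call $x\in\mathbb R$ a *barrier* if $|m(x)|<1/L$. By (3), a branch $\lambda_n(h)$ with $|h|\le L$ never meets a barrier. So for barriers $x<y$,
$$\lambda_n(h)\in(x,y)\iff\lambda_n\in(x,y)\qquad(|h|\le L).\tag{4}$$

## 3. Counting zeros: sufficiency in Theorem A

Call a measurable set $E\subset\mathbb R$ *thin* if $\int_E|x|^k\,dx<\infty$ for all $k\geq0$. If $E$ is thin and $K$ is fixed, then for large $|x|$ there are points outside $E$ on both sides of $x$ within distance $|x|^{-K}$. Put
$$G(E)=\{z:\ |\operatorname{Im}z|\ge1\ \text{ or }\ \operatorname{Re}z\notin E\}.$$

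**Lemma 1.** *For each $J\in\mathcal J$ there is a thin set $E$ such that, for every $k$,*
$$m(z)=-\sum_{j<k}s_jz^{-j-1}+O(|z|^{-k-1}),\qquad z\to\infty,\ z\in G(E).$$

*Proof.* We first recall a classical weak type estimate, with its harmonic measure proof (cf. [Ga, Chapters I, III]). Let $\phi(z)=\sum w_i/(t_i-z)$ be a finite sum with real $t_i$, $w_i>0$ and $\sum w_i=\varepsilon$. Then
$$\Big|\Big\{x\in\mathbb R:\ \sup_{y\in\mathbb R}|\phi(x+iy)|>\tau\Big\}\Big|\le C\varepsilon/\tau\tag{5}$$
with an absolute constant $C$.

Indeed, $U=\{x\in\mathbb R:|\phi(x)|>\tau\}$ has measure $2\varepsilon/\tau$ by Boole's identity. Let $\omega(w)$ be the harmonic measure of $\mathbb R\setminus[-\tau,\tau]$ in the upper half-plane, so that $\omega(w)>1/2$ when $|w|>\tau$. The bounded harmonic function $\omega\circ\phi$ is the Poisson integral of $1_U$. Thus, if $|\phi(x+iy)|>\tau$ for some $y\ne0$, the Hardy–Littlewood maximal function of $1_U$ exceeds $1/2$ at $x$. The maximal theorem gives (5).

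For $N\in\mathbb Z$, let $\mu_N$ be the restriction of $\mu$ to $[N-1,N+2]$. Let $\phi_N$ be its Cauchy transform and $\varepsilon_N$ its mass. Since all moments of $\mu$ are finite, $\varepsilon_N$ decays faster than every power of $|N|$. Put
$$E_N=\Big\{x\in[N,N+1):\ \sup_y|\phi_N(x+iy)|>\sqrt{\varepsilon_N}\Big\}.$$
By (5), $|E_N|\le C\sqrt{\varepsilon_N}$. Hence $E=\bigcup E_N$ is thin.

We use the identity
$$\int\frac{d\sigma(t)}{t-z}=-\sum_{j\le k}z^{-j-1}\int t^j\,d\sigma+z^{-k-1}\int\frac{t^{k+1}\,d\sigma(t)}{t-z}.\tag{6}$$
If $0\le\sigma\le\mu$ and $\operatorname{dist}(z,\operatorname{supp}\sigma)\ge1$, the last integral is bounded by $\int|t|^{k+1}d\mu$.

For $|\operatorname{Im}z|\ge1$, take $\sigma=\mu$. For $|\operatorname{Im}z|<1$ and $\operatorname{Re}z\in[N,N+1)\setminus E$, take $\sigma=\mu-\mu_N$. The omitted quantities, namely $\phi_N(z)$ and the moments of $\mu_N$ of order at most $k$, decay faster than every power of $|z|$. ∎

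In particular, all $x\notin E$ with $|x|$ large are barriers. By (4), for any fixed $h$ and $K$,
$$\lambda_n(h)-\lambda_n=O(|\lambda_n|^{-K}),\qquad |n|\to\infty.\tag{7}$$

**Lemma 2.** *Suppose $d\not\equiv0$, and let $J\ne\tilde J$ in $\mathcal J$ have the same $(d,r)$-data. There is a thin set $E$ with the following property. Any $x<y$ outside $E$ are barriers for both operators, and the index intervals*
$$I=\{n:x<\lambda_n<y\},\qquad\tilde I=\{n:x<\tilde\lambda_n<y\}$$
*satisfy*
$$D(I)+D(\tilde I)\ge\begin{cases}2(r+2)&\text{if }x<0<y,\\0&\text{otherwise.}\end{cases}$$

*Proof.* For some $h$, the operators $J_h$ and $\tilde J_h$ share an eigenvalue. By (F3) their matrices differ. By (F2), the first moment at which $\mu$ and $\tilde\mu$ differ is $s_{\kappa+1}$ for some $\kappa\ge r$.

Let $E$ be the union of the two thin sets from Lemma 1. As $z\to\infty$ in $G(E)$,
$$u=z(1+o(1)),\qquad\tilde u=z(1+o(1)),\qquad u-\tilde u=\frac{m-\tilde m}{m\tilde m}=cz^{-\kappa}(1+o(1)),$$
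with $c\neq0$. Choose $R>2L$ so that these error terms have modulus less than $1/2$ for $|z|\ge R$, and add $[-R,R]$ to $E$. At every real $x\notin E$, both $u(x)$ and $\tilde u(x)$ now have the sign of $x$ and modulus greater than $L$.

Let $\theta=1$ if $x<0<y$, and $\theta=0$ otherwise. The function $u$ changes sign from $-$ to $+$ at its zeros, and from $+$ to $-$ at its poles. It therefore has $|I|-\theta$ poles in $(x,y)$. Likewise $\tilde u$ has $|\tilde I|-\theta$ poles there.

Along the boundary of the rectangle $[x,y]\times[-R,R]$, the winding number of $u-\tilde u$ is $-\kappa\theta$. By the argument principle, the number $Z$ of its zeros in the rectangle satisfies
$$Z\le|I|+|\tilde I|-(\kappa+2)\theta .$$
By (4), an index with $d_n>0$ lies in $I$ if and only if it lies in $\tilde I$. The common data therefore give
$$Z\ge\sum_{n\in I}d_n=\sum_{n\in\tilde I}d_n .$$
Hence $D(I)+D(\tilde I)\ge2(|I|+|\tilde I|-Z)\ge2(\kappa+2)\theta$. ∎

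**Proof of sufficiency in Theorem A.** Let $\delta\le r+1$, so that $d\not\equiv0$. Suppose that $J\ne\tilde J$ have the same data, and apply Lemma 2.

If $\delta_+=-\infty$, fix $x>0$ outside $E$ and let $y\to+\infty$ outside $E$. Then $D(I)$ and $D(\tilde I)$ both tend to $-\infty$, a contradiction. The case $\delta_-=-\infty$ is symmetric.

Otherwise let $x\to-\infty$ and $y\to+\infty$ outside $E$. Both $I$ and $\tilde I$ exhaust $M$, so
$$2(r+2)\le\limsup\big(D(I)+D(\tilde I)\big)\le2\delta .$$
This is again a contradiction. ∎

## 4. Necessity in Theorem A

Let $\delta\ge r+2$. We construct the examples from small, widely spaced clusters of eigenvalues.

**Step 1: blocks.** We have $\delta_\pm>-\infty$. An integer sequence whose upper limit is not $-\infty$ has a nondecreasing subsequence tending to that limit. Apply this to $D([1,q])$ and to $D([-q,0])$. We obtain a partition of $M$ into nonempty finite intervals $C_0,C_1,\dots$ such that each $C_0\cup\dots\cup C_j$ is an interval and
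$$D(C_0)\ge r+2,\qquad D(C_j)\ge0\quad(j\ge1).$$

Non-uniqueness for a larger pattern implies non-uniqueness for $d$. By prescribing further eigenvalues at new parameters $h\in[-L,L]$, we may therefore assume $D(C_j)=k_j$, where $k_0=r+2$ and $k_j=0$ for $j\ge1$. Put $N_j=|C_j|$.

**Step 2: coordinates on a block.** Let $\Theta_j$ be the set of positive measures with exactly $N_j$ atoms, numbered increasingly by $C_j$. Positions and masses identify $\Theta_j$ with an open subset of $\mathbb R^{2N_j}$.

Let $\Phi_j:\Theta_j\to\mathbb R^{2N_j}$ list the $2N_j-k_j$ data with indices in $C_j$, followed, when $j=0$, by the moments $s_0,\dots,s_{r+1}$. This map is continuous.

It is also injective. Suppose two measures have the same image, and write their Cauchy transforms in lowest terms as $m=Q/P$ and $\tilde m=\tilde Q/\tilde P$. The polynomial
$$Q\tilde P-\tilde QP=P\tilde P\,(m-\tilde m)=Q\tilde Q\,(u-\tilde u)$$
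has degree less than $2N_j-k_j$, because $m-\tilde m=O(z^{-k_j-1})$. It has at least $2N_j-k_j$ zeros, so it vanishes identically.

By invariance of domain, $\Phi_j$ is a homeomorphism onto an open set. In the maximum norm, choose a cube
$$Y_j=\{\xi_j:|\xi_j-c_j|\le2\rho_j\}\subset\Phi_j(\Theta_j),\qquad\rho_j>0,$$
where the $s_0$-coordinate of $c_0$ equals $1$. For $\xi_j\in Y_j$, let $\sigma_j=\Phi_j^{-1}(\xi_j)$, and let $m_j$ be its Cauchy transform. By compactness, all choices below can be made uniformly in the parameters $\xi_j\in Y_j$.

**Step 3: stability of a block.** Choose $R_j$ so that $\operatorname{supp}\sigma_j\subset(-R_j,R_j)$ and $|m_j(\zeta)|\le1/(4L)$ for $|\zeta|\ge R_j$.

Let $\beta$ be holomorphic on $|\zeta|\le R_j$, real on the real diameter, and bounded by a number $\eta_j\le1/(4L)$. Put $v=-1/(m_j+\beta)$. If $m_j=Q/P$, the equation $v=-h$ reads
$$P-h(Q+\beta P)=0.$$
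For $|h|\le L$, Rouché's theorem shows that it has exactly $N_j$ roots in the disc. When $\beta=0$, these roots are real and simple.

Only finitely many values of $h$ occur in the data on $C_j$. We can therefore fix $\eta_j>0$ so small that, for these $h$ and all such $\beta$:

- the roots remain real and simple;
- the roots, and the values of $1/v'$ at them, differ by at most $\rho_j$ from their values for $\beta=0$.

**Step 4: gluing.** We choose maps $T_j(\zeta)=X_j+\varepsilon_j\zeta$ with $X_j\in\mathbb R$ and $\varepsilon_j>0$, starting with $T_0(\zeta)=\zeta$. Put $\Delta_j=T_j(\{|\zeta|\le R_j\})$. The measure $\mu_j=\varepsilon_j(T_j)_*\sigma_j$ has Cauchy transform $m_j\circ T_j^{-1}$.

Suppose $T_0,\dots,T_{j-1}$ have been chosen. Take $X_j$ positive or negative according as $C_j$ lies to the right or to the left of $C_0$. Make $|X_j|\ge j$ so large that the closed unit disc about $X_j$ lies beyond all earlier discs, and that on it
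$$\sum_{i<j}|m_i\circ T_i^{-1}|\le\eta_j/2 .$$
Then take $\varepsilon_j<1/R_j$ so small that
$$|m_j\circ T_j^{-1}|\le2^{-j-1}\eta_i\ \text{ on }\Delta_i\quad(i<j),\qquad\int e^{|t|}d\mu_j\le\frac{2^{-j}\rho_0}{(r+1)!}.$$

For $\xi\in Y=\prod_jY_j$, put $\mu^\xi=\sum_j\mu_j$. Its support is discrete and is numbered increasingly by $M$, and $\int e^{|t|}d\mu^\xi<\infty$.

In the variable $\zeta=T_j^{-1}z$, the Cauchy transform of $\mu^\xi$ on $\Delta_j$ has the form $m_j+\beta$ with $|\beta|\le\eta_j$. The two real boundary points of $\Delta_j$ are barriers. By (4), the roots in Step 3 are exactly the numbers $T_j^{-1}\lambda_n(h)$ with $n\in C_j$. The values of $1/v'$ at them are $\gamma_n(h)/\varepsilon_j$.

**Step 5: a fixed point.** Let $\Psi_j(\xi)$ list the data of $\mu^\xi$ on $C_j$, rescaled in this way. For $j=0$, append the moments $s_0,\dots,s_{r+1}$ of $\mu^\xi$. Steps 3 and 4 give
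$$|\Psi_j(\xi)-\xi_j|\le\rho_j .$$
The series defining $\beta$ and the moments converge uniformly in $\xi$. Hence $\Psi=(\Psi_j)$ is continuous in the product topology.

Let $\xi^*$ satisfy $|\xi^*_j-c_j|\le\rho_j$ for all $j$. Then $\xi\mapsto\xi^*+\xi-\Psi(\xi)$ maps the compact convex set $Y$ continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point, and at that point $\Psi(\xi)=\xi^*$.

Now let $\xi^*$ agree with $(c_j)$ except in the coordinate $s_{r+1}$, which ranges over an interval. We obtain a continuum of probability measures with the same $d$-data, the same $s_1,\dots,s_r$, and distinct $s_{r+1}$. By (F1) and (F2), they come from distinct limit point operators with the same $(d,r)$-data. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

### Uniqueness

If $S_+<\infty$, then $\delta=S_--S_+$, and part 1 follows from Theorem A.

Let $S_+=\infty$, so that $d_n\ge3$ for infinitely many $n$. Suppose $J\ne\tilde J$ in $\mathcal J_{\rm sep}$ have the same data. Let $K$ be a separation exponent for both, and let $E$ be as in Lemma 2.

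Take $n$ with $d_n\ge3$ and $|n|$ large, and let $t=\lambda_n(h)=\tilde\lambda_n(h)$ be one of the given eigenvalues. Choose $x<t<y$ outside $E$ within distance $|t|^{-K-1}$ of $t$. By (4), $n\in I\cap\tilde I$. By separation, $I=\tilde I=\{n\}$. Lemma 2 now gives $d_n\le2$, a contradiction. This proves part 1.

### Non-uniqueness

Fix $J\in\mathcal J_{\rm sep}$. Since all moments are finite,
$$\sum_k\gamma_k/g_k^2<\infty.\tag{8}$$
We first check that small perturbations of $\mu$ preserve density of polynomials. The device of moving poles by an infinite product is standard; compare [ABB].

**Lemma 3.** *Suppose $|\tilde\lambda_k-\lambda_k|\le\min(2\gamma_k,g_k/4)$ and $\gamma_k/2\le\tilde\gamma_k\le2\gamma_k$ for all $k$. Then polynomials are dense in $L^2(\tilde\mu)$, where $\tilde\mu=\sum\tilde\gamma_k\delta_{\tilde\lambda_k}$.*

*Proof.* Let $(\phi_k)\in L^2(\tilde\mu)$ be orthogonal to all polynomials. Put
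$$f(z)=\sum_k\frac{\phi_k\tilde\gamma_k}{\tilde\lambda_k-z},\qquad W(z)=\prod_k\frac{\tilde\lambda_k-z}{\lambda_k-z}.$$
By (6), $f(iy)$ decays faster than every power of $y$.

The discs $O_k=\{|z-\lambda_k|<g_k/2\}$ are disjoint. By (8) and Cauchy–Schwarz, $\sum(1+|\phi_k|)\gamma_k/g_k<\infty$. Hence $f$ and $W$ are bounded outside $\bigcup O_k$.

Let $f_n$ be $f$ without its $n$th term, and let $W_n$ be $W$ without its $n$th factor. For the same reason, $f_n$ and $W_n$ are bounded on $O_n$, uniformly in $n$. On $O_n$ we have
$$fW=\frac{\big(\phi_n\tilde\gamma_n+(\tilde\lambda_n-z)f_n\big)W_n}{\lambda_n-z}.$$
The principal part is $\psi_n\gamma_n/(\lambda_n-z)$ with $|\psi_n|\le C(1+|\phi_n|)$. In particular, $\psi\in L^2(\mu)$.

The function $fW-\sum\psi_n\gamma_n/(\lambda_n-z)$ is entire and bounded outside the discs. By the maximum principle it is bounded everywhere. It tends to $0$ along the imaginary axis, so it vanishes identically.

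Thus the Cauchy transform of $\psi\,d\mu$ decays faster than every power along the imaginary axis. By (6), $\psi$ is orthogonal to all polynomials in $L^2(\mu)$. Hence $\psi=0$, so $f=0$ and $\phi=0$. ∎

Assume now that $S_+<\infty$ and $S_-\ge S_++r+2$. After adding data, we may assume that for some finite interval $C\subset M$,
$$D(C)=r+2,\qquad d_n=2\quad(n\notin C).$$
These conditions persist when $C$ is enlarged.

**Step 1: a family of measures.** Let $R=8L$ and $\|F\|=\max_{|\zeta|\le R}|F(\zeta)|$. By (8), we can fix $\rho\in(0,1]$ with $2\rho\gamma_k\le g_k/4$ for all $k$.

Consider sequences $p=(p_k)_{k\in M}$ of real polynomials $p_k(\zeta)=\alpha_k+\alpha_k'\zeta$ with $\|p\|:=\sup_k\|p_k\|\le\rho$. Put
$$w_k^p(\zeta)=\zeta+p_k(\zeta),\qquad m^p(z)=-\sum_k\frac1{w^p_k\big((z-\lambda_k)/\gamma_k\big)} .$$
Then $m^p$ is the Cauchy transform of the measure $\mu^p$ with masses $\gamma_k/(1+\alpha_k')$ at the points $\lambda_k-\gamma_k\alpha_k/(1+\alpha_k')$.

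We have $\mu^0=\mu$. Each $\mu^p$ has power-separated support, satisfies the hypotheses of Lemma 3, and determines $p$. For $|\zeta|\ge R$ we have $|p_k(\zeta)|\le\|p_k\||\zeta|/R$, and therefore
$$\Big|\frac1{w_k^p(\zeta)}\Big|\le\frac2{|\zeta|},\qquad\Big|\frac1{w_k^p(\zeta)}-\frac1{w_k^q(\zeta)}\Big|\le\frac{\|p-q\|}{|\zeta|}.\tag{9}$$

Let $\omega_n=\sum_{k\ne n}\gamma_k/|\lambda_k-\lambda_n|$. By (8) and dominated convergence, $\omega_n\to0$ as $|n|\to\infty$. Enlarge $C$ so that
$$R\gamma_n\le g_n/2,\qquad\omega_n\le1/(64R^2)\qquad(n\notin C).$$
For $n\notin C$ and $|\zeta|\le R$, write
$$m^p(\lambda_n+\gamma_n\zeta)=-\frac1{w_n^p(\zeta)}+\beta_n^p(\zeta).$$
For $k\ne n$, the argument of $w_k^p$ in this expression has modulus at least $|\lambda_n-\lambda_k|/(2\gamma_k)\ge R$. So $\beta_n^p$ is holomorphic, and (9) gives
$$\|\beta_n^p\|\le4\omega_n,\qquad\|\beta_n^p-\beta_n^q\|\le2\omega_n\|p-q\|.\tag{10}$$
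Since $|w_n^p(\pm R/2)|\ge3L$, the points $\lambda_n\pm\gamma_nR/2$ are barriers for every $\mu^p$. They enclose the $n$th atom of $\mu^p$ and no other atom.

**Step 2: matching the data outside $C$.** For $n\notin C$, consider the points $(\lambda_n(h)-\lambda_n)/\gamma_n$, counted with multiplicity $d(n,h)$. They form two nodes in $(-R/2,R/2)$, possibly equal. Let $\Pi_n$ denote Hermite interpolation at these nodes by polynomials of degree at most one. Cauchy's estimate gives $|F'|\le2\|F\|/R$ on $[-R/2,R/2]$, so $\|\Pi_nF\|\le4\|F\|$.

Define
$$v_n^p(\zeta)=\frac{\zeta}{1+\zeta\,(\beta_n^p(\zeta)-\beta_n^0(\zeta))},\qquad\Gamma_n(p)=\Pi_n(v_n^p-\zeta).$$
By (10), the denominator has modulus at least $1/2$. Hence $\Gamma_n(0)=0$ and
$$\|\Gamma_n(p)-\Gamma_n(q)\|\le4\cdot4R^2\cdot2\omega_n\|p-q\|\le\tfrac12\|p-q\| .$$

Let $U\subset\mathbb R^{2|C|}$ be the open set of tuples $p_C=(p_k)_{k\in C}$ with $\max_{k\in C}\|p_k\|<\rho$. By the contraction principle, each $p_C\in U$ has a unique extension $p$ with $\|p\|\le\rho$ such that $p_n=\Gamma_n(p)$ for all $n\notin C$. This extension depends continuously on $p_C$, and it is $0$ when $p_C=0$.

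For this $p$ we have $w_n^p=\Pi_nv_n^p$. In the variable $\zeta$,
$$m=-1/v_n^p+\beta_n^p,\qquad m^p=-1/w_n^p+\beta_n^p .$$
With $u^p=-1/m^p$, it follows that
$$u^p-u=\frac{w_n^p-v_n^p}{(1-w_n^p\beta_n^p)(1-v_n^p\beta_n^p)} .$$
The denominator does not vanish, by (10). So $u^p-u$ vanishes at the nodes, with multiplicity. By (3) and (4), $\mu^p$ and $\mu$ have the same data at every index $n\notin C$.

**Step 3: matching the data in $C$.** Let $\Phi:U\to\mathbb R^{2|C|}$ list the $2|C|-r-2$ data of $\mu^p$ with indices in $C$, followed by its moments $s_0,\dots,s_{r+1}$. This map is continuous: the atoms, masses, moments and Cauchy transform depend continuously on $p$, and the roots in (3) are simple.

We claim that $\Phi$ is injective. Suppose $\Phi(p_C)=\Phi(q_C)$, and let $s_0$ be the common total mass. By Lemma 3 and (F1), $\mu^p/s_0$ and $\mu^q/s_0$ are spectral measures of operators in $\mathcal J$.

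Dividing a measure by $s_0$ multiplies $u$ by $s_0$. So these operators have the same $(d',r+1)$-data, where $d'(n,s_0h)=d(n,h)$. The pattern $d'$ has $\delta=r+2$. Theorem A, with $r+1$ in place of $r$, gives $\mu^p=\mu^q$. Hence $p_C=q_C$.

By invariance of domain, $\Phi(U)$ is a neighbourhood of $\Phi(0)$. Varying only the coordinate $s_{r+1}$ gives a continuum of operators in $\mathcal J_{\rm sep}$ with the same $(d,r)$-data as $J$. This completes the proof of Theorem B. ∎

**Remark (reconstruction from sparse data).** If $J\in\mathcal J_{\rm sep}$ and $h\ne0$, then for every $k$,
$$\frac{\gamma_n}{\lambda_n-\nu_n}=\frac1h+\sum_{j<k}\frac{s_j}{\lambda_n^{\,j+1}}+O(|\lambda_n|^{-k-1}),\qquad|n|\to\infty .$$
To see this, use $m(\nu_n)=1/h$ and apply (6) to $\sigma=\mu-\gamma_n\delta_{\lambda_n}$ at $z=\nu_n$. By (7), for large $|n|$ we have $|\lambda_i-\nu_n|\ge g_i/2$ for all $i\ne n$. So the last integral in (6) stays bounded. The formula follows because $\gamma_n$ and $\nu_n-\lambda_n$ decay faster than every power of $|\lambda_n|$.

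Thus any infinite set of triples $(\lambda_n,\nu_n,\gamma_n)$ yields $h$ and all moments by successive limits, and hence all matrix entries.

## 6. Proof of Corollary C

For the data (1) we have $2-d_n=1_B(n)-1_A(n)$. Hence $S_+=|A\setminus B|$ and $S_-=|B\setminus A|$.

**Parts 1 and 2.** These are Theorems A and B with $r=0$. In part 2, any competing operator has the same spectrum as $J$, so it automatically belongs to $\mathcal J_{\rm sep}$.

**Part 3.** Suppose $(J,h)$ and $(\tilde J,\tilde h)$ give the same data (1), with $A=B\ne M$. By part 1, it suffices to prove $h=\tilde h$.

Suppose instead that $c=1/\tilde h-1/h\ne0$, and put $f=m-\tilde m+c$. The poles of $f$ are simple and lie among the $\lambda_n$ with $n\notin A$. Also $f(\nu_n)=0$ for $n\notin A$.

For large $T$, Lemma 1 provides barriers $x\in[-T-1,-T]$ and $y\in[T,T+1]$ such that $f/c=1+O(T^{-2})$ on the boundary of $\mathcal R=[x,y]\times[-T,T]$. So $f$ has equally many zeros and poles in $\mathcal R$.

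Let $I=\{n:x<\lambda_n<y\}$. By (4), there are at least $|I\setminus A|$ zeros and at most $|I\setminus A|$ poles. They are therefore exactly the points $\nu_n$ and $\lambda_n$ with $n\in I\setminus A$, and all are simple. Consequently
$$\sum_{n\in I\setminus A}(\nu_n-\lambda_n)=\frac1{2\pi i}\oint_{\partial\mathcal R}z\frac{f'}f\,dz=-\frac1{2\pi i}\oint_{\partial\mathcal R}\log\frac fc\,dz=O(T^{-1}).$$
By (3), the terms on the left are nonzero and all have the same sign. Since $M\setminus A\ne\emptyset$, letting $T\to\infty$ gives a contradiction.

**Part 4.** Define the locally finite sum
$$\chi(x)=\sum_n\big(1_{\{\nu_{l_n}<x\}}-1_{\{\lambda_{k_n}<x\}}\big).$$
Suppose uniqueness fails. In Lemma 2 we have $I=\tilde I$. Together with (4), the lemma gives
$$\chi(y)-\chi(x)=D(I)\ge2\qquad\text{for all }x<0<y\text{ outside }E.$$
Hence $\chi\ge1$ on $(0,\infty)\setminus E$, or $\chi\le-1$ on $(-\infty,0)\setminus E$. By symmetry, assume the first.

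If $0<\lambda_{k_n}<\nu_{l_n}$, then $\chi<0$ on $(\lambda_{k_n},\nu_{l_n})$, because both enumerations are increasing. So this interval lies in $E$. By (2) the lengths of these intervals are bounded below, and $E$ is thin, so there are only finitely many of them.

The terms $\log(\nu_{l_n}/\lambda_{k_n})$ thus eventually have one sign at the positive end of the spectrum. By (2), they are absolutely summable there. This gives $\int_1^\infty|\chi(x)|\,dx/x<\infty$, which contradicts $\chi\ge1$ outside a thin set. ∎
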